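\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{q}[theorem]{Question}

\newcommand{\E}{\operatorname{\bf E}}
\renewcommand{\Pr}{\operatorname{\bf Pr}}
\newcommand{\brac}[1]{\left(#1\right)}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{{\bf 1}}
\newcommand{\zero}{{\bf 0}}
\newcommand{\tend}{{t_{\mathrm{end}}}}

\begin{document}
\title[Sharp results for DLA on the Boolean lattice]{Sharp results for diffusion limited aggregation on the Boolean lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frieze and Pegden introduced a form of Diffusion Limited Aggregation on $\{0,1\}^n$. They proved that its last phase builds an isolated path of length at least $n^{1/2-o(1)}$, asked how long this path really is, and conjectured that the final cluster has $o(2^n)$ vertices.

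We show that the length of the path, divided by $\sqrt n$, has a Rayleigh limit law. We prove the conjecture, and find the size of the cluster asymptotically: it is a constant times $n^{1/6}2^n\exp(-\frac12(3\log2)^{2/3}n^{1/3})$. We also show that levels cease to be full at height $(1+o(1))\sqrt{2n/\log n}$, and describe how the cluster thins out in the middle of the cube.
\end{abstract}

\maketitle

\section{Introduction}
Diffusion Limited Aggregation (DLA), the growth model of Witten and Sander \cite{WS}, builds a cluster from randomly walking particles, each of which freezes when it runs into its predecessors. On $\mathbb Z^d$ the model is notoriously hard to analyze; the best known theorem about it is Kesten's upper bound on the radius \cite{K}. Related models on trees are more tractable \cite{AS,BPP}. Cooper and Frieze \cite{CF} considered particles moving downwards through a finite layered graph. For Cayley trees and certain complete multipartite layerings they found the order of magnitude of the finishing time.

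Our subject is the process on $\{0,1\}^n$ defined by Frieze and Pegden \cite{FP}. At the start only $\zero=(0,\dots,0)$ is occupied. Particles leave $\one=(1,\dots,1)$ one after another, and each step of a particle changes a uniformly chosen $1$ into a $0$. When a particle is about to step onto an occupied vertex, it stays where it is and occupies its current vertex. Let $\tend$ be the number of particles used when $\one$ becomes occupied, and let $C_\tend$ be the set of occupied vertices at that moment. Write $\cL_k$ for the set of vertices with $k$ ones, and put
\[
N_k=|\cL_k|=\binom nk,\qquad Z_k=|\cL_k\cap C_\tend|.
\]

The results of \cite{FP} concern the two ends of the cube. At the bottom, they show that levels stop being full at a height of order $\sqrt{n/\log n}$, and they give upper and lower bounds, which do not match, for $N_k-Z_k$ when $k/n$ is small. At the top, they show that for fixed $a<\frac12$, w.h.p.\footnote{With high probability, that is, with probability tending to $1$ as $n\to\infty$.} $Z_k=1$ for every $k\geq n-n^a$. They ask for the largest possible $a$, conjecture that $\tend=o(2^n)$, and single out the middle of the cube as the main difficulty. We know of no later progress on these problems. We answer the question and prove the conjecture, both in sharp form. Our results follow, ordered from the bottom of the cube to the top.

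\begin{theorem}\label{t.full}
Fix $\e>0$. W.h.p., $\cL_k\subset C_\tend$ for all $k\leq(\sqrt2-\e)\sqrt{n/\log n}$, and $\cL_k\not\subset C_\tend$ for all $(\sqrt2+\e)\sqrt{n/\log n}\leq k<n$.
\end{theorem}

\begin{theorem}\label{t.holes}
For every $\delta>0$ there is $c>0$ such that w.h.p., for all $1\leq k\leq cn$,
\[
\left\lfloor N_ke^{-(1+\delta)n/k}\right\rfloor\leq N_k-Z_k\leq N_ke^{-(1-\delta)n/k}.
\]
\end{theorem}

These two theorems give the sharp constants in Theorems 1.1--1.4 of \cite{FP}. The next two describe the rest of the cube and the total size of the cluster. Let
\[
\kappa=(3\log2)^{1/3},\qquad
g(u)=\begin{cases}1&u\leq-1,\\ (2-3u+u^3)/4&-1\leq u\leq1,\\ 0&u\geq1.\end{cases}
\]

\begin{theorem}\label{t.profile}
Fix $0<\e<\frac12$ and $u\in\mathbb R$.
\begin{enumerate}[(a)]
\item There is $c>0$ such that w.h.p.\ $Z_k\geq cN_k$ for all $k\leq(\frac12-\e)n$.
\item If $k=\lfloor\frac12(n+u\kappa n^{2/3})\rfloor$, then w.h.p.\ $Z_k=2^{(g(u)+o(1))n}$.
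\item There is a constant $A$ such that for large $n$ and all $k\geq(\frac12+\e)n$,
\[
\E Z_k\leq1+A\,\frac{n-k}n.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t.end}
W.h.p.,
\[
\tend=\brac{1+O(n^{-1/3})}\frac\kappa e\sqrt{\frac2\pi}\;n^{1/6}\,2^n\exp\brac{-\frac{\kappa^2n^{1/3}}2}.
\]
In particular, w.h.p.\ $\tend=o(2^n)$.
\end{theorem}

Finally, let $\ell$ be the largest integer such that $Z_k=1$ for all $n-\ell\leq k\leq n$. This is the length of the isolated path ending at $\one$.

\begin{theorem}\label{t.path}
For every fixed $x\geq0$,
\[
\lim_{n\to\infty}\Pr(\ell>x\sqrt n)=e^{-x^2/2}.
\]
Moreover $\E\ell\approx\sqrt{\pi n/2}$.
\end{theorem}

So for an integer sequence $D=D(n)$, the path has length at least $D$ w.h.p.\ if and only if $D=o(\sqrt n)$. The statement of \cite[Theorem 1.5]{FP} fails for every $a\geq\frac12$.

The obstacle to analyzing the middle levels is that an occupied vertex shields those beneath it, so that the process is not monotone. Our main tool, Lemma \ref{l.walker}, gives a lower bound on the growth that holds from any starting cluster, however it is shielded. It nearly matches the first moment upper bound, which appears in similar forms in \cite{FP,CF}. The lemma builds on an observation of \cite{FP}: a particle whose walk contains an occupied vertex must stick somewhere above that vertex. Section \ref{s.lower} follows the plan of \cite[Section 2]{FP}, with sharper estimates. In particular, controlling the neighborhoods above and below a vertex by induction on the level, and creating holes by occupying all upper neighbors of a vertex, are ideas from that paper.

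\subsection*{Notation}
Logarithms are natural, and $A_n\approx B_n$ means $A_n/B_n\to1$. We assume throughout that $n$ is large in terms of all fixed parameters. A \emph{chain} is a decreasing path from $\one$ to $\zero$. We write $|v|$ for the level of $v$, and $\zeta_0,\zeta_1,\dots$ for independent exponential random variables of mean $1$. The standard tail bounds that we use are listed in Appendix \ref{s.conc}.

\section{Growth of the levels}\label{s.growth}
This section contains the general estimates on which all of the theorems rest.

\subsection{Setup}
We release the particles at the points of a Poisson process of rate $1$, and give each one an independent uniformly random chain to follow. Let $C(t)$ be the occupied set at time $t$, and let $\tau$ be the time at which $\one$ is occupied. Chains released after $\tau$ have no effect. Thus $C(\tau)=C_\tend$, and $\tend$ is the number of releases in $[0,\tau]$. A \emph{cluster} is any possible value of $C(t)$, and its \emph{height} is its highest nonempty level. When we start the process from a given cluster, we reset the time to $0$.

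Let $X_k(t)=|C(t)\cap\cL_k|$ and $Y_k(t)=\sum_{i\geq k}X_i(t)$. Every occupied vertex other than $\zero$ has an occupied lower neighbor, so
\begin{equation}\label{support}
X_{k+1}(t)\leq nX_k(t).
\end{equation}
Suppose that $t<\tau$, and let $J$ be the level at which a particle released at time $t$ would stick. Given $C(t)$, we have for $0\leq k<n$ that
\begin{equation}\label{rates}
\Pr(J=k+1)\leq\frac{X_k(t)}{N_k}\leq\Pr(J\geq k+1).
\end{equation}
{\bf Explanation:} The middle term is the probability that the particle's chain contains an occupied vertex of $\cL_k$. This event is necessary for $J=k+1$ and sufficient for $J\geq k+1$.

\subsection{Upper bound}
For $0\leq j\leq k\leq n$ define
\[
F_{j,k}(t)=N_j\,\frac{t^{k-j}}{(k-j)!}\prod_{i=j}^{k-1}\frac1{N_i}.
\]

\begin{lemma}\label{l.first}
We have $\E X_k(t)\leq F_{j,k}(t)$.
\end{lemma}
\begin{proof}
By \eqref{rates}, $\E X_{i+1}(t)\leq N_i^{-1}\int_0^t\E X_i(s)\,ds$. Iterate this, starting from $X_j\leq N_j$.
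\end{proof}

Let $\lambda=\lceil n^{2/3}\rceil$. For fixed $0<\e<\frac12$, the identity $N_{i+1}/N_i=(n-i)/(i+1)$ gives
\begin{equation}\label{geom}
N_{i+1}\geq(1+\e)N_i\qquad\text{for }i\leq(1-\e)n/2.
\end{equation}

\begin{lemma}\label{l.height}
Fix $0<\e<\frac12$ and $A>0$. W.h.p., for all $k\leq(\frac12-\e)n$, the height of $C(AN_k)$ is less than $k+\lambda$.
\end{lemma}
\begin{proof}
By \eqref{geom}, $F_{k,k+\lambda}(AN_k)\leq2^ne^A(1+\e)^{-\lambda(\lambda-1)/2}\leq e^{-n}$. Apply Lemma \ref{l.first} and sum over $k$.
\end{proof}

\subsection{Lower bound}
Fix a target level $K\leq n$ and a parameter $0<\eta\leq1$, and let
\[
q=\frac{1-e^{-\eta}}\eta\in\left[1-\frac\eta2,\,1\right].
\]
Imagine a walker that moves from level $i$ to level $i+1$ at rate $q/N_i$. The probability that it gets from level $j$ to level $K$ within time $t$ is
\[
p_j(t)=\Pr\brac{\sum_{i=j}^{K-1}N_i\zeta_i\leq qt},
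\]
with $p_j(t)=1$ for $j\geq K$. Note that $p_j\leq p_{j+1}$. The next lemma says, roughly, that the cluster rises at least as fast as it would if each of its vertices launched an independent walker.

\begin{lemma}\label{l.walker}
Start the process from any cluster $C$, and let $\mu=\sum_{v\in C}p_{|v|}(t)$. Then
\[
\E\brac{e^{-\eta Y_K(t)}\,1_{\{\tau>t\}}}\leq e^{-\eta\mu}.
\]
In particular, $\cL_K$ is empty at time $t$ with probability at most $e^{-\eta\mu}$.
\end{lemma}
\begin{proof}
The functions $p_j$ satisfy the backward equations $p_j'=q(p_{j+1}-p_j)/N_j$ for $j<n$. For $0\leq s\leq t$ put
\[
\Phi(s)=\sum_{j=0}^nX_j(s)p_j(t-s),\qquad
\Delta(s)=\sum_{j=0}^{n-1}\frac{X_j(s)}{N_j}\bigl(p_{j+1}(t-s)-p_j(t-s)\bigr).
\]
Then $\Phi(0)=\mu$ and $\Phi(t)=Y_K(t)$. Between releases, $\Phi'(s)=-q\Delta(s)$. A release at time $s<\tau$ increases $\Phi$ by $p_J=p_J(t-s)$. Given the current cluster, summation by parts and \eqref{rates} show that
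\[
\E p_J=p_0+\sum_{j=0}^{n-1}\Pr(J\geq j+1)(p_{j+1}-p_j)\geq\Delta(s).
\]
By concavity, $1-e^{-\eta p}\geq(1-e^{-\eta})p=\eta qp$ for $0\leq p\leq1$. So before time $\tau$, the drift of $e^{-\eta\Phi}$ is
\[
e^{-\eta\Phi}\brac{\eta q\Delta-\E(1-e^{-\eta p_J})}\leq\eta q\,e^{-\eta\Phi}(\Delta-\E p_J)\leq0.
\]
Therefore $e^{-\eta\Phi(s\wedge\tau)}$ is a bounded supermartingale, and the inequality follows on comparing $s=0$ with $s=t$. If $\cL_K$ is empty at time $t$, then $Y_K(t)=0$ and $\tau>t$, which gives the last statement.
\end{proof}

The walker probabilities can be compared with the first moment bound.

\begin{lemma}\label{l.simplex}
For $j\leq K$,
\[
N_jp_j(t)\geq F_{j,K}(qt)\exp\brac{-\frac{qt}{K-j+1}\sum_{i=j}^{K-1}\frac1{N_i}}.
\]
\end{lemma}
\begin{proof}
The case $j=K$ is trivial. Otherwise $p_j(t)$ is the integral of $\prod_{i=j}^{K-1}N_i^{-1}e^{-x_i/N_i}$ over the simplex $\{x_i\geq0,\ \sum x_i\leq qt\}$. The simplex has volume $(qt)^{K-j}/(K-j)!$, and each coordinate of its barycenter is $qt/(K-j+1)$. Now use Jensen's inequality.
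\end{proof}

For the last part of the climb a cruder bound is enough. Let $R_k=\sum_{i=k}^{n-1}N_i$.

\begin{lemma}\label{l.climb}
Starting from any cluster of height at least $k$, the time $\tau$ is stochastically dominated by $\sum_{i=k}^{n-1}N_i\zeta_i$. In particular $\E\tau\leq R_k$.
\end{lemma}
\begin{proof}
While the height is $i<n$, it increases at rate at least $1/N_i$, by \eqref{rates}.
\end{proof}

\section{Lower levels}\label{s.lower}
Here we establish Theorems \ref{t.full}, \ref{t.holes} and \ref{t.profile}(a). Write
\[
H_k=N_k-Z_k,\qquad\omega_k=\frac{N_{k+1}}{N_k}=\frac{n-k}{k+1}.
\]
Fix $0<\theta\leq\frac1{10}$ and let $s^*=\log(1/\theta)$. In Lemmas \ref{l.above} and \ref{l.below}, $c>0$ is a constant that is sufficiently small in terms of $\theta$.

For $v\in\cL_k$ with $1\leq k<n$, let $\alpha_v(t)$ be the probability that a random chain through $v$ contains no vertex of $C(t)$ strictly above $v$. Let $\beta_v(t)$ be the fraction of lower neighbors of $v$ that lie in $C(t)$. Then $\alpha_v$ is nonincreasing and $\beta_v$ is nondecreasing. An unoccupied vertex $v$ becomes occupied at rate exactly $\alpha_v(t)\beta_v(t)/N_k$, and only one vertex is occupied at a time. Hence for $S\subset\cL_k$,
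\[
1_{\{S\cap C(t)=\varnothing\}}\exp\brac{\frac1{N_k}\int_0^t\sum_{v\in S}\alpha_v(s)\beta_v(s)\,ds}
\]
is a martingale of mean $1$. It follows that for deterministic $t_1<t_2$ and $f\geq0$,
\begin{multline}\label{survive}
\Pr\bigl(S\cap C(t_2)=\varnothing,\text{ and }\alpha_v\beta_v\geq f\text{ on }[t_1,t_2]\text{ for all }v\in S\bigr)\\
\leq\exp\brac{-\frac{|S|}{N_k}\int_{t_1}^{t_2}f(t)\,dt}.
\end{multline}

\begin{lemma}\label{l.above}
Let $\cA$ be the event that $\alpha_v(sN_{k+1})\geq e^{-s}-\theta$ for all $1\leq k\leq cn$, $v\in\cL_k$ and $s\geq0$. Then $\cA$ occurs w.h.p.
\end{lemma}
\begin{proof}
The inequality is trivial for $s\geq s^*$. By monotonicity, it is enough to prove $\alpha_v(sN_{k+1})\geq e^{-s}-\theta/2$ for the boundedly many multiples $s$ of $\theta/2$ in $[0,s^*+1]$. By Lemma \ref{l.height}, w.h.p.\ the height is at most $n/4$ at all of the times in question.

Fix $k,v,s$ and let $t=sN_{k+1}$. Let $U$ be the fraction of the $n-k$ upper neighbors of $v$ that lie on a chain released by time $t$. For a chain $\rho$, let $\rho(i)$ be its vertex in $\cL_i$, and put
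\[
\xi(\rho)=\sum_{2\leq i\leq n/4-k}\binom{n-k}i^{-1}1_{\{\rho(k+i)>v\}}.
\]
Let $V$ be the sum of $\xi(\rho)$ over all chains released by time $t$. If the height is at most $n/4$, then
\[
1-\alpha_v(t)\leq U+V.
\]
{\bf Explanation:} A random chain through $v$ meets $\cL_{k+i}$ in a uniform choice among the $\binom{n-k}i$ vertices of that level above $v$. Every occupied vertex above $v$ lies on a released chain. The terms $U$ and $V$ account for $i=1$ and $i\geq2$ respectively.

The upper neighbors of $v$ lie on released chains independently, each with probability $1-e^{-s}$. So by \eqref{hoeff},
\[
\Pr(U>1-e^{-s}+\theta/4)\leq e^{-\theta^2(n-k)/8}.
\]
Next, $0\leq\xi\leq2/\binom{n-k}2\leq1/n$, and for a uniformly random chain $\E\xi=\sum_i1/N_{k+i}\leq2/N_{k+2}$. Thus $\E V\leq2s/\omega_{k+1}\leq\theta/16$, as $c$ is small. Since $e^x-1\leq2x$ on $[0,1]$,
\[
\E e^{nV}=\exp\brac{t\,\E(e^{n\xi}-1)}\leq e^{2n\E V}\leq e^{\theta n/8},
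\]
and so $\Pr(V>\theta/4)\leq e^{-\theta n/8}$. There are at most $(e/c)^{cn}$ choices for $v$, so a union bound finishes the proof.
\end{proof}

\begin{lemma}\label{l.below}
Let $\cD_k$ be the event that $\beta_v(\theta N_k)\geq1-\theta$ for all $v\in\cL_k$. W.h.p., $\cD_k$ occurs for all $1\leq k\leq cn+1$.
\end{lemma}
\begin{proof}
The event $\cD_1$ always occurs. Let $k\leq cn$. On $\cA\cap\cD_k$, every $v\in\cL_k$ has $\alpha_v\beta_v\geq(1-2\theta)(1-\theta)\geq\frac12$ throughout $[\theta N_k,\theta N_{k+1}]$. If $\cD_{k+1}$ fails, then some vertex of $\cL_{k+1}$ has a set of more than $\theta(k+1)$ lower neighbors that are all unoccupied at time $\theta N_{k+1}$. By \eqref{survive},
\begin{align*}
\Pr\bigl((\cA\cap\cD_k)\setminus\cD_{k+1}\bigr)&\leq N_{k+1}2^{k+1}\exp\brac{-\tfrac12\theta^2(k+1)(\omega_k-1)}\\
&=N_{k+1}2^{k+1}e^{-\theta^2(n-2k-1)/2}.
\end{align*}
This is exponentially small in $n$, as $c$ is small. Sum over $k$ and apply Lemma \ref{l.above}.
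\end{proof}

The next lemma produces holes. Its proof attaches a list of random instructions to each vertex, in the manner of Diaconis and Fulton \cite{DF}.

\begin{lemma}\label{l.seal}
Let $1\leq k<n$. Start from a cluster in which $\cL_k$ has exactly $r$ unoccupied vertices and every vertex of $\cL_{k+1}$ has at least $b>0$ occupied lower neighbors. Then for all $x$,
\[
\Pr(H_k\leq x)\leq re^{-\theta^2n/4}+\Pr\brac{\operatorname{Bin}\bigl(r,e^{-(1+\theta)n/b}\bigr)\leq x}.
\]
\end{lemma}
\begin{proof}
Give each edge between $\cL_{k+1}$ and $\cL_k$ an independent Poisson process of rate $1$, on an auxiliary time axis. For $w\in\cL_{k+1}$, list the points on the $k+1$ edges below $w$ in increasing order. This gives a sequence of independent uniform lower neighbors of $w$. Let the $i$th particle that actually reaches $w$ use the $i$th entry as its next step. The law of the process is unchanged.

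Let $\sigma_w$ be the first point on an edge from $w$ to an initially occupied vertex. A particle that reads this entry sticks at $w$, so no later entry is ever read. Hence an initially unoccupied $v\in\cL_k$ is never visited if, for each upper neighbor $w$ of $v$, the edge $wv$ has no point before $\sigma_w$. Given all of the $\sigma_w$, these events are independent for different $v$, and have probabilities $\exp(-\sum_{w>v}\sigma_w)$.

Each sum $\sum_{w>v}\sigma_w$ consists of at most $n$ independent exponential variables of rate at least $b$. By \eqref{gamma}, all $r$ sums are at most $(1+\theta)n/b$, except with probability at most $re^{-\theta^2n/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.holes}]
We may assume that $\delta<1$. Choose $\theta$ so small that
\[
(1-\theta)\int_\theta^{s^*}(e^{-s}-\theta)\,ds\geq1-\frac\delta4
\qquad\text{and}\qquad
\theta+\frac{1+\theta}{1-\theta}\leq1+\frac\delta2,
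\]
and then choose $c$ small in terms of $\theta$ and $\delta$.

\emph{Upper bound.} On $\cA\cap\cD_k$, every $v\in\cL_k$ satisfies $\alpha_v\beta_v\geq(1-\theta)(e^{-s}-\theta)$ at time $sN_{k+1}$, for $\theta\leq s\leq s^*$. Put $x=N_ke^{-(1-\delta/2)\omega_k}$ and $h=\lfloor x\rfloor+1$. Applying \eqref{survive} to all sets of size $h$,
\[
\Pr(\{H_k\geq h\}\cap\cA\cap\cD_k)\leq\brac{\frac{eN_k}h\,e^{-(1-\delta/4)\omega_k}}^h\leq e^{-\delta\omega_kh/8},
\]
where we used $\omega_k\geq8/\delta$. If $k\leq n^{2/3}$ then $\omega_k\geq n^{1/3}/2$, and otherwise $h\geq2^ke^{-n^{1/3}}\geq n$. So the bound is $o(1/n)$, and w.h.p.\ $H_k\leq x$ for all $k\leq cn$. For $k\leq n^{1/3}$ we have $x<1$, and so $H_k=0$. For $n^{1/3}<k\leq cn$ we have $(1-\delta/2)\omega_k\geq(1-\delta)n/k$. The upper bound follows in both cases.

\emph{Lower bound.} We need only consider those $k$ for which $y=N_ke^{-(1+\delta)n/k}\geq1$. Put
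\[
\mu=N_ke^{-(1+\delta/2)n/k}=ye^{\delta n/(2k)}.
\]
Then $\mu\geq4y$, as $c$ is small. Also $\mu\geq n$: if $k\leq n^{2/3}$ then $e^{\delta n/(2k)}\geq n$, and otherwise $y\geq2^ke^{-2n^{1/3}}\geq n$.

At time $\theta N_{k+1}$, the number of vertices of $\cL_k$ lying on no released chain is binomial, with mean $N_ke^{-\theta\omega_k}\geq N_ke^{-\theta n/k}\geq n$. So by \eqref{chern}, at least $\frac12N_ke^{-\theta n/k}$ vertices of $\cL_k$ are unoccupied at that time, except with probability $e^{-n/8}$. If this holds and $\cD_{k+1}$ occurs, apply Lemma \ref{l.seal} from that time on, with $b=(1-\theta)k$. The binomial variable in the lemma has mean at least $\mu/2$. Thus $H_k>\mu/4\geq y$, except with probability $N_ke^{-\theta^2n/4}+e^{-n/16}=o(1/n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.full}]
If $k\approx x\sqrt{n/\log n}$ for a constant $x>0$, then $\log N_k\approx\frac12k\log n$, and so $k\log N_k\approx x^2n/2$. Also, $k\log N_k$ is increasing for $k\leq n/2$. So Theorem \ref{t.holes}, with $\delta$ small in terms of $\e$, proves both assertions for $k\leq cn$.

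Now let $cn<k<n$. If $\cL_k$ is to become full, there must be a first time at which it has exactly $r=\lceil k/2\rceil$ unoccupied vertices. At that time, every vertex of $\cL_{k+1}$ has at least $k/2$ occupied lower neighbors. Lemma \ref{l.seal} with $\theta=\frac1{10}$ gives
\[
\Pr(H_k=0)\leq ne^{-n/400}+\bigl(1-e^{-3/c}\bigr)^{cn/2}=o(1/n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.profile}(a)]
By Theorem \ref{t.full} we may assume that $k\geq3$. Let $A=2(1+1/\e)$ and $t=AN_k$. By \eqref{chern} and Lemma \ref{l.height}, w.h.p.\ for all relevant $k$, at least $t/2$ particles are released by time $t$, and all of them stick below level $k+\lambda$. By \eqref{geom}, the levels below $k$ hold at most $N_k/\e$ of them. Therefore
\begin{equation}\label{mass}
\sum_{i=0}^{\lambda-1}X_{k+i}(t)\geq N_k.
\end{equation}
Let $\gamma_i=6A(1+\e)^{-i}$ and $M=\sum_{i\geq0}\gamma_0\cdots\gamma_{i-1}$, a finite constant depending only on $\e$. Put $c=1/(2M)$, $b_0=cN_k$ and $b_{i+1}=\gamma_ib_i+n$.

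While $X_{k+i}\leq b_i$, particles stick in $\cL_{k+i+1}$ at rate at most $b_i/N_{k+i}$. For $i<\lambda$ we have $6tb_i/N_{k+i}\leq b_{i+1}$, by \eqref{geom}. Comparing with a Poisson variable and using \eqref{chern},
\[
\Pr\bigl(X_{k+i}(t)\leq b_i,\ X_{k+i+1}(t)>b_{i+1}\bigr)\leq2^{-n}.
\]
So w.h.p., for all relevant $k$, the inequality $X_k(t)\leq cN_k$ would imply
\[
\sum_{i=0}^{\lambda-1}X_{k+i}(t)\leq\sum_{i=0}^{\lambda-1}b_i\leq M(b_0+\lambda n)<N_k.
\]
Here the second inequality uses that the $\gamma_i$ decrease, and the third uses $N_k\geq\binom n3$. This contradicts \eqref{mass}, so $Z_k\geq X_k(t)>cN_k$.
\end{proof}

\section{Middle levels}
We turn to Theorems \ref{t.end} and \ref{t.profile}(b). The picture is as follows. There is a level $j_0$, slightly below the middle, that the cluster reaches in bulk. From there a rapidly thinning front crosses the widest levels. The finishing time is essentially the time that this front needs to place a single particle on level $n-j_0$.

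\subsection{Choice of parameters}
Let
\begin{gather*}
j_0=\lfloor\tfrac12(n-\kappa n^{2/3})\rfloor,\qquad j_1=n-j_0,\qquad m=j_1-j_0=\kappa n^{2/3}+O(1),\\
B=N_{j_0}=N_{j_1},\qquad T=\frac{mB}e,\qquad W=\frac{nB}m=O(n^{-1/3}T).
\end{gather*}
Stirling's formula gives, uniformly for $j_0\leq i\leq j_1$,
\[
\log N_i=\log\brac{2^n\sqrt{\frac2{\pi n}}}-\frac{2(i-n/2)^2}n+O(n^{-1/3}).
\]
Consequently
\begin{equation}\label{Tval}
T=\brac{1+O(n^{-1/3})}\frac\kappa e\sqrt{\frac2\pi}\;n^{1/6}\,2^ne^{-\kappa^2n^{1/3}/2},
\end{equation}
and
\begin{equation}\label{parab}
\log\frac{N_i}B=\frac{2(i-j_0)(j_1-i)}n+O(n^{-1/3}).
\end{equation}
The main term of \eqref{parab} is at least $\frac mn\min(i-j_0,j_1-i)$. Also $N_{i-1}/N_i\leq j_0/j_1\leq1-m/n$ for $i\leq j_0$. Summing geometric series, we get
\begin{equation}\label{sums}
\sum_{i=j_0}^{j_1}\frac1{N_i}=O\brac{\frac{n^{1/3}}B},\qquad\sum_{i\leq j_0}N_i=\sum_{i\geq j_1}N_i\leq W.
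\end{equation}

\begin{lemma}\label{l.F}
Let $j_0\leq k\leq j_1$ and $u_k=(2k-n)/m$. Uniformly in $k$ and $t>0$,
\begin{equation}\label{Fk}
F_{j_0,k}(t)=2^{g(u_k)n}\,\frac{(t/B)^{k-j_0}}{(k-j_0)!}\,e^{O(n^{1/3})}.
\end{equation}
In particular,
\begin{equation}\label{Fend}
F_{j_0,j_1}(t)=(t/T)^m\,e^{O(n^{1/3})}.
\end{equation}
\end{lemma}
\begin{proof}
Sum \eqref{parab} over $j_0\leq i<k$. The error terms total $O(n^{1/3})$. The main term is unimodal with maximum $O(n^{1/3})$, so replacing its sum by an integral also costs $O(n^{1/3})$. Since $m^3/n=3n\log2+O(n^{1/3})$,
\begin{align*}
\sum_{i=j_0}^{k-1}\log\frac{N_i}B&=\frac{m^3}{4n}\int_{-1}^{u_k}(1-y^2)\,dy+O(n^{1/3})\\
&=(1-g(u_k))\,n\log2+O(n^{1/3}).
\end{align*}
Together with $B=2^ne^{O(n^{1/3})}$, this gives \eqref{Fk}. For \eqref{Fend}, use $g(1)=0$ and $m!=(m/e)^me^{O(\log n)}$.
\end{proof}

\subsection{The finishing time}
\begin{proof}[Proof of Theorem \ref{t.end}]
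Let $D$ be a sufficiently large absolute constant, and let $T_\pm=(1\pm Dn^{-1/3})T$. By Lemma \ref{l.first} and \eqref{Fend},
\begin{equation}\label{early}
\Pr(X_{j_1}(T_-)>0)\leq(1-Dn^{-1/3})^me^{O(n^{1/3})}=o(1).
\end{equation}
So w.h.p.\ $\tau>T_-$. We bound $\tau$ from above in three stages.

\emph{Stage 1.} W.h.p., at least $2W$ particles are released by time $3W$, and $\tau>3W$ by \eqref{early}. By \eqref{sums}, at most $W$ of these particles lie below level $j_0$. Hence w.h.p.
\begin{equation}\label{seed}
Y_{j_0}(3W)\geq W\geq B.
\end{equation}

\emph{Stage 2.} Restart at time $3W$ from a cluster satisfying \eqref{seed}. Apply Lemma \ref{l.walker} with $K=j_1$, $\eta=n^{-1/3}$ and $t=T_+/q$. Since $p_j$ increases with $j$, we have $\mu\geq Bp_{j_0}(t)$. Note that $T_+/(m+1)\leq B$. So Lemma \ref{l.simplex}, \eqref{sums} and \eqref{Fend} give
\[
\mu\geq F_{j_0,j_1}(T_+)\,e^{-O(n^{1/3})}\geq(1+Dn^{-1/3})^me^{-O(n^{1/3})}\geq e^{n^{1/3}},
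\]
because the implied constants do not depend on $D$. Thus $\eta\mu\to\infty$, and w.h.p.\ level $j_1$ is reached by time $3W+T_+/q$.

\emph{Stage 3.} By Lemma \ref{l.climb} and \eqref{sums}, the time remaining after level $j_1$ is reached is dominated by a variable with mean at most $W$ and variance at most $BW$. By Chebyshev's inequality, it exceeds $2W$ with probability at most $B/W=m/n=o(1)$.

Altogether, w.h.p.\ $T_-\leq\tau\leq5W+T_+/q$. Both bounds are deterministic and equal to $(1+O(n^{-1/3}))T$. W.h.p.\ the number of releases up to either of these two times differs from its mean by at most $T^{2/3}$. So $\tend=(1+O(n^{-1/3}))T$, and \eqref{Tval} completes the proof.
\end{proof}

\subsection{The profile}
\begin{proof}[Proof of Theorem \ref{t.profile}(b)]
Suppose first that $k=k(n)$ is any sequence with $j_0\leq k\leq j_1$. We show that w.h.p.\ $Z_k=2^{g(u_k)n+o(n)}$.

W.h.p.\ $\tau\leq2T$. By Lemma \ref{l.first} and \eqref{Fk},
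\[
\E X_k(2T)\leq2^{g(u_k)n}e^{2T/B+O(n^{1/3})}=2^{g(u_k)n}e^{O(m)}.
\]
The upper bound now follows from Markov's inequality.

For the lower bound, restart at time $3W$ from a cluster satisfying \eqref{seed}. Apply Lemma \ref{l.walker} with $K=k$, $\eta=1$ and $t=T/4$. Use Lemma \ref{l.simplex} and \eqref{Fk}, together with $(k-j_0)!\leq m^{k-j_0}$ and $N_i\geq B$ for $j_0\leq i\leq j_1$. We find that $\mu\geq\mu_0$, for a deterministic $\mu_0=2^{g(u_k)n}e^{-O(m)}$. If $\mu_0\leq n$, the lower bound follows from $Z_k\geq1$. Otherwise, let $t'=3W+T/4$. Given \eqref{seed}, Lemma \ref{l.walker} and Markov's inequality give
\[
\Pr\bigl(Y_k(t')\leq\mu_0/2,\ \tau>t'\bigr)\leq e^{-\mu_0/2}=o(1).
\]
By \eqref{early}, w.h.p.\ level $j_1$ is empty at time $t'$. In that case $\tau>t'$, and \eqref{support} shows that $Y_k(t')\leq mn^mX_k(t')$. Since $mn^m=e^{o(n)}$, the lower bound follows.

It remains to treat levels outside $[j_0,j_1]$ that are within $O(n^{2/3})$ of $n/2$. If $k<j_0$, then \eqref{support} gives $e^{-o(n)}Z_{j_0}\leq Z_k\leq2^n$. If $k>j_1$, it gives $1\leq Z_k\leq e^{o(n)}Z_{j_1}$. Finally, $g$ is continuous, and $(2k-n)/m\to u$ for the $k$ in the theorem.
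\end{proof}

\section{Long path}
It remains to prove Theorems \ref{t.profile}(c) and \ref{t.path}. Neither proof uses any information about the lower half of the cube.

\subsection{Expected occupancies}
Once a level holds many particles, the process should end too soon for that level to collect many more. The following lemma turns this into a recurrence.

\begin{lemma}\label{l.rec}
Let $1\leq k<n$ and let $\Lambda\geq1$ be an integer. Suppose that $\E\tau\leq R$ from every starting cluster with at least $\Lambda$ vertices in $\cL_k$. Then
\[
\E Z_k\leq\Lambda+\frac R{N_{k-1}}\,\E Z_{k-1}.
\]
\end{lemma}
\begin{proof}
Let $\sigma$ be the first time at which $X_k=\Lambda$. For $v\in\cL_{k-1}$, let $\sigma_v$ be the time at which $v$ is occupied. These times may be infinite. By \eqref{rates}, the expected number of particles that stick in $\cL_k$ after time $\sigma$ is at most
\[
\frac1{N_{k-1}}\E\int_0^\infty1_{\{\sigma\leq t<\tau\}}X_{k-1}(t)\,dt
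=\frac1{N_{k-1}}\sum_{v\in\cL_{k-1}}\E\bigl(\tau-\max(\sigma,\sigma_v)\bigr)^+.
\]
By the strong Markov property at $\max(\sigma,\sigma_v)$, the term for $v$ is at most $R\Pr(\sigma_v<\infty)$. These probabilities sum to $\E Z_{k-1}$.
\end{proof}

Fix $0<\e<\frac12$ and let $k_1=\lceil(1+\e)n/2\rceil$. For $k\geq k_1$ we have
\begin{equation}\label{top}
N_{k+1}\leq(1-\e)N_k,\qquad\text{and so}\qquad R_k\leq N_k/\e.
\end{equation}

\begin{lemma}\label{l.fast}
For every $\gamma>0$ there is $\Lambda=\Lambda(\e,\gamma)$ with the following property. If $k_1\leq k<n$, then $\E\tau\leq\gamma N_k$ from every starting cluster with at least $\Lambda$ vertices in $\cL_k$.
\end{lemma}
\begin{proof}
Choose an integer $h\geq1$ with $(1-\e)^h/\e\leq\gamma/2$, and let $K=\min(k+h,n)$. By \eqref{top}, $R_K\leq\gamma N_k/2$. Take $\eta=1$ and $t=\gamma N_k/4$ in Lemma \ref{l.walker}. Since $q\geq\frac12$ and $N_i\leq N_k$ for $i\geq k$,
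\[
p_k(t)\geq p:=\Pr(\zeta_1+\dots+\zeta_h\leq\gamma/8)>0.
\]
Let $\Lambda=\lceil1/p\rceil$. Then level $K$ is reached within time $t$ with probability at least $1-e^{-1}\geq\frac12$. The cluster only grows, so the same bound applies in each later interval of length $t$. The expected time to reach level $K$ is therefore at most $2t=\gamma N_k/2$. By Lemma \ref{l.climb}, the expected time remaining after that is at most $R_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.profile}(c)]
Take $\gamma=2^{-4/\e}$, and let $\Lambda$ be as in Lemma \ref{l.fast}. By Lemma \ref{l.rec},
\[
\E Z_i\leq\Lambda+\gamma\E Z_{i-1}\qquad\text{for }k_1<i<n.
\]
Let $(\frac12+\e)n\leq k<n$, so that $k-1-k_1\geq\e n/4$. Iterating from $Z_{k_1}\leq2^n$, we get
\[
\E Z_{k-1}\leq2\Lambda+\gamma^{\e n/4}2^n=2\Lambda+1.
\]
Now apply Lemma \ref{l.rec} once more, with threshold $1$ in place of $\Lambda$ and with $R=R_k$, as Lemma \ref{l.climb} allows. By \eqref{top},
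\[
\E Z_k\leq1+\frac{(2\Lambda+1)N_k}{\e N_{k-1}}=1+\frac{2\Lambda+1}\e\cdot\frac{n-k+1}k\leq1+\frac{4(2\Lambda+1)}\e\cdot\frac{n-k}n.
\]
The case $k=n$ is trivial.
\end{proof}

\subsection{The length of the path}
\begin{proof}[Proof of Theorem \ref{t.path}]
Say that a vertex of $\cL_{n-d}$ has \emph{depth} $d$. There are $N_d$ such vertices. Fix an integer $0\leq D<n$, and let $v_{D+1}$ be the first vertex of depth $D+1$ to be occupied. From that moment on, run an auxiliary process whose initial cluster is $\{v_{D+1}\}$. It uses the same chains and the same sticking rule, but discards any chain that misses its cluster. Let $\cP$ be the event that the auxiliary process ends with exactly one vertex at each depth $0,\dots,D$.

If $Z_{n-D-1}=1$, the two processes agree at all times on depths $0,\dots,D+1$. Indeed, a chain that meets this part of the cluster deposits the same particle in both, and any other chain changes this part in neither. Therefore
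\begin{equation}\label{couple}
\{\ell>D\}=\cP\cap\{Z_{n-D-1}=1\}.
\end{equation}

We now compute $\Pr(\cP)$. The first particle of the auxiliary process sticks at depth $D$. Suppose that its cluster is currently a path $v_{D+1},v_D,\dots,v_d$, where $v_i$ has depth $i$ and $1\leq d\leq D$. A chain contains $v_d$ with probability $1/N_d$, and in that case it extends the path. A chain that meets the path but avoids $v_d$ places a second particle at some depth in $[d,D]$, so that $\cP$ fails. Write the probability of this second event as $b_d/N_d$. Then
\begin{equation}\label{branch}
\frac d{n-d}\leq b_d\leq\frac d{n-d}+\sum_{i=d+2}^{D+1}\frac{N_d}{N_i}.
\end{equation}
{\bf Explanation:} The vertex $v_{d+1}$ has $d+1$ upper neighbors. So a chain contains $v_{d+1}$ and avoids $v_d$ with probability
\[
\frac d{d+1}\cdot\frac1{N_{d+1}}=\frac d{n-d}\cdot\frac1{N_d}.
\]
The sum in \eqref{branch} is a union bound for the other vertices of the path.

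The next chain to meet the path extends it with probability $1/(1+b_d)$. By \eqref{couple} and the lower bound in \eqref{branch}, for all $0\leq D<n$,
\begin{equation}\label{birthday}
\Pr(\ell>D)\leq\Pr(\cP)\leq\prod_{d=1}^D\brac{1-\frac dn}\leq e^{-D^2/(2n)}.
\end{equation}
Now let $D=\lfloor x\sqrt n\rfloor$ with $x$ fixed. Then \eqref{branch} gives $b_d=d/n+O(1/n)$, uniformly in $d\leq D$ and in the path. Hence
\[
\Pr(\cP)\geq\exp\brac{-\sum_{d=1}^D\brac{\frac dn+O\brac{\frac1n}}}=e^{-x^2/2}-o(1).
\]
By Theorem \ref{t.profile}(c),
\[
\Pr(Z_{n-D-1}\geq2)\leq\E Z_{n-D-1}-1=O(n^{-1/2}).
\]
With \eqref{couple} and \eqref{birthday}, this shows that $\Pr(\ell>x\sqrt n)\to e^{-x^2/2}$. Finally, \eqref{birthday} justifies the use of dominated convergence in
\[
\frac{\E\ell}{\sqrt n}=\int_0^\infty\Pr(\ell>x\sqrt n)\,dx\longrightarrow\int_0^\infty e^{-x^2/2}\,dx=\sqrt{\frac\pi2}.\qedhere
\]
\end{proof}

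\section{Further Questions}
Theorem \ref{t.profile}(a) finds the size of a level of linear height in the lower half only up to a constant factor. Shielding affects this constant, and our methods do not determine it.

\begin{q}
For fixed $0<\alpha<\frac12$ and $k=\lfloor\alpha n\rfloor$, does $Z_k/N_k$ converge in probability to a constant? If so, what is the constant?
\end{q}

By Theorem \ref{t.holes}, such a constant would be $1-e^{-(1+o(1))/\alpha}$ as $\alpha\to0$. We also do not know the true order of the fluctuations in Theorems \ref{t.full} and \ref{t.end}.

\begin{q}
Is the lowest level that is not full concentrated on a bounded number of values? Does $\tend$ have a nondegenerate limit law after centering and scaling?
\end{q}

\appendix
\section{Concentration inequalities}\label{s.conc}
The following are standard forms of the Chernoff and Hoeffding bounds; see, for example, \cite{BLM}. If $X$ is binomial or Poisson with mean $\mu$, then
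\begin{equation}\label{chern}
\Pr(X\leq\mu/2)\leq e^{-\mu/8},\qquad\Pr(X\geq x)\leq2^{-x}\quad\text{for }x\geq6\mu.
\end{equation}
If $X$ is the average of $r$ independent $\{0,1\}$-valued variables, then for $x>0$,
\begin{equation}\label{hoeff}
\Pr(X\geq\E X+x)\leq e^{-2rx^2}.
\end{equation}
Lastly, for $0<\theta\leq\frac12$, Markov's inequality applied to $\exp\bigl(\frac\theta{1+\theta}\sum_i\zeta_i\bigr)$ gives
\begin{equation}\label{gamma}
\Pr\bigl(\zeta_1+\dots+\zeta_n\geq(1+\theta)n\bigr)\leq e^{-n(\theta-\log(1+\theta))}\leq e^{-\theta^2n/4}.
\end{equation}

\end{document}
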